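\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
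\newcommand{\cV}{\mathcal V}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\sd}{\operatorname{ss}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}

\title{Toric complete intersection codes over fields of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count sparse polynomial systems over $\F_q$ all of whose $N$ solutions are rational.
For large Newton polytopes of comparable shapes, and any $n-1$ equations defining an integral curve,
the last equation has this property with probability $(1+o(1))/N!$ as soon as $q$ exceeds a fixed
power of $N$. This answers a question of Soprunov for such polytopes. The proof rests on a vanishing
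theorem for discriminant complements, which also applies to hyperplane sections of other projective curves.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this work is a question of Soprunov \cite{So}. Extending results of Gold, Little and
Schenck \cite{GLS} and of Ballico and Fontanari \cite{BF}, he attached linear codes to a system of Laurent
polynomial equations $f_1=\dots=f_n=0$ over $\F_q$ and bounded their minimum distance. The length of such a code is the
mixed volume $N$ of the Newton polytopes. The construction needs the system to be {\it split}: all $N$
solutions must be simple and $\F_q$-rational. The dimensions and the duals of these codes have since been studied in
\cite{SS, CS}, and the distance bounds in projective space were recently improved in \cite{CSS}. The question from
\cite[Sec.~6]{So} is more basic. Over which fields do split systems with given polytopes exist, and how frequent are they?

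For fixed $N$ and $q\to\infty$ this is a matter of monodromy. Entin \cite{En}, following Bary-Soroker and Jarden \cite{BJ},
proved that Frobenius acts on a random hyperplane section of a reflexive curve of degree $N$, or on a random complete
intersection of $N$ points in $\Pp^n$, through a conjugacy class $\fc\subset\Sy_N$ with probability
$$\frac{|\fc|}{N!}\left(1+O_N(q^{-1/2})\right).$$
The proof applies the Lang--Weil bound to a cover of degree $N!$, so it gives nothing about split systems unless $q$
exceeds $N!$. Character sums on the Jacobian reach fields of polynomial size when the genus $g$ of the curve satisfies
$N\geq(2+\epsilon)g$. However, for $n$ equations of the same large degree the ratio $2g/N$ tends to $n-1$, so
the problem lies at the square-root barrier for $n=2$ and beyond it for $n\geq 3$. Sawin \cite{Sa1, Sa2} has crossed the
analogous barrier for polynomials in one variable in short intervals and in arithmetic progressions.

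In this paper we prove the asymptotic formula in a polynomial range. Let $P_1,\dots,P_n$ lie between a large box and a
fixed dilate of it, and let $f_1,\dots,f_{n-1}$ define an integral curve, as almost all tuples do. We show
(Theorem~\ref{T:main}) that in every characteristic, for every $q\geq N^\kappa$ and every class $\fc$, a random $f_n$ yields
the class $\fc$ with probability
\begin{equation}\label{e:main}
\frac{|\fc|}{N!}\,(1+\xi),\qquad |\xi|\leq (N^\kappa/q)^{1/2}.
\end{equation}
Here $\kappa$ depends only on $n$ and on the dilation factor. Up to the value of $\kappa$ the range is best possible.
Over fields of polynomial size, almost all of the resulting codes satisfy the generality assumption of \cite{So}, and
at small positive rates they nearly meet the Singleton bound (Theorem~\ref{T:codes}).

The phenomenon is not specific to toric varieties. Suppose that a projective curve of degree $N$, in characteristic
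larger than $N$, loses at most $Kc$ in degree under every projection from a $(c-1)$-plane. Then \eqref{e:main} holds for its
hyperplane sections with $\kappa=O(K^2)$ (Theorem~\ref{T:curves}). The reason is that on the variety $U$ of transversal
hyperplanes the local system attached to a partition $\lambda$ of $N$ satisfies
$$H^j(U,\cV_\lambda)=0\quad\text{for}\quad j<\frac{N-\lambda_1}{6000\,K^2}.$$
For the space of all polynomials in one variable a linear range of this kind is part of representation stability \cite{CEF}.
The passage from cohomology to factorization statistics follows \cite{CEF, HM, Sa1}, and singular support was used
for a related purpose in \cite{Sa2}. The difficulty here is that our linear systems are far from transversal to the strata of the
discriminant. We get around it by prescribing many roots at generic points. A class of low degree cannot depend on these points, so their
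monodromy would have to be cancelled by the few roots that collide. A count of dimensions in the singular support rules this out.

Section~\ref{S:prelim} contains definitions and lemmas on linear systems and singular support. In Section~\ref{S:bounds} we prove the
vanishing theorem and the resulting bounds for character sums. Section~\ref{S:toric} applies them to toric complete
intersections and their codes. Examples are given in Section~\ref{S:ex}, and we end with what remains open.

\section{Preliminaries}\label{S:prelim}

\subsection{Toric complete intersections}
Let $n\geq 2$. For $A\subset\R^n$ put $A_\Z=A\cap\Z^n$ and let $\cL(A)$ be the span of the monomials $t^a$, $a\in A_\Z$.
We write $\Delta$ for the standard simplex.
Fix $n$-dimensional lattice polytopes $P_1,\dots,P_n$ with Minkowski sum $P$ and normalized mixed volume $N$.
A {\it system} is a tuple $(f_1,\dots,f_n)$ with $f_i\in\cL(P_i)$. We also view $f_i$ as a section of a globally generated line bundle
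$\cO(D_i)$ on the toric variety $X$ of $P$.

If a system over $\F_q$ has $N$ simple solutions in $(\overline\F_q^*)^n$, then Frobenius permutes them. This defines the
{\it Frobenius class} of the system in $\Sy_N$. The system is {\it split} if this class is the identity. By the Bernstein--Kushnirenko
theorem, the split systems with Newton polytopes $P_i$ are those which satisfy assumptions (1)--(3) of \cite{So}.
For $A$ in the interior $P^\circ$, the {\it toric complete intersection code} $\cC_A$ is obtained by evaluating $\cL(A)$ on the solution set $S$.
Assumption (4) of \cite{So} says that $S$ is in {\it $Q$-generic position}: any $|Q_\Z|$ points of $S$ impose independent conditions on $\cL(Q)$.

\begin{Def}
The polytopes are {\it $\beta$-comparable of size $b$} if there is a box $B=\prod_j[-b_j,b_j]$ with all $b_j\geq b$ such that,
after lattice translations, $B\subset P_i\subset\beta B$ for all $i$.
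A tuple $(f_1,\dots,f_{n-1})$ is {\it good} if its zero scheme in $X$ is a geometrically integral curve which meets the torus.
\end{Def}

\subsection{Linear systems on curves}\label{S:linear}
Let $C$ be a smooth connected projective curve over an algebraically closed field $\K$, and let $C^\circ\subset C$ be a dense open set.
Let $V$ be a base-point-free space of sections of a line bundle of degree $N\geq 2$. Put $\dim V=m+1$ and $\Pp=\Pp V$.
For a non-zero subspace $W\subset V$ and an effective divisor $F$ we denote by $\Bs W$ the base divisor, by $W(-F)$ the
subspace of sections vanishing on $F$, and by $\rk_WF$ the codimension of $W(-F)$ in $W$.

Points, divisors and subspaces may be defined over extensions of $\K$. We call $W$ {\it birational} if it maps $C$ birationally onto
its image, and {\it $\gamma$-birational} if all its subspaces of codimension at most $\gamma$ are birational.
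A {\it generic divisor} is a sum of algebraically independent generic points, each of multiplicity $1$ or $2$.
The {\it codimension} of $f\in\Pp W$ is that of its closure. These last two notions are relative to an algebraically closed field of
definition of $W$. In the next three lemmas this field is $\K$.

\begin{Lemma}\label{L:generic}
If $W$ is birational and $x$ is generic, then $\Bs W(-x)=\Bs W+x$ and $\rk_W(2x)=2$. If $W$ is $\gamma$-birational, then generic divisors of degree at most
$\gamma+1$ impose independent conditions on $W$.
\end{Lemma}

\begin{proof}
The divisor $\Bs W(-x)-\Bs W$ is the scheme-theoretic fibre through $x$ of the map defined by $W$, so it equals $x$. In particular $W(-2x)\neq W(-x)$.
The last claim follows by induction.
\end{proof}

\begin{Lemma}\label{L:multiple}
Let $W$ be $(2i+1)$-birational and let $f\in\Pp W$ have codimension at most $i$. Let $F$ be the part of $\dv f$ supported at the multiple roots
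of $f$ and on a given finite set of $\K$-points. Then $\rk_WF\leq 2i$.
\end{Lemma}

\begin{proof}
If $f$ had $i+1$ algebraically independent multiple roots, these would impose $2i+2$ conditions, and $f$ would have codimension at least $i+1$.
So $F$ has transcendence degree at most $i$. Hence the codimension of $f$ is at least $\rk_WF-i$.
\end{proof}

The next lemma says that dependent conditions cannot move in large families. Its proof is a variation on Terracini's lemma.

\begin{Lemma}\label{L:Terr}
Let $W$ be $\gamma$-birational. Let $F$ be an effective divisor of transcendence degree $t$ with $\rk_WF\leq\gamma/2$. Put $\delta=\rk_WF-t$.
Then $F$ is a sum of effective divisors $F_0+F_1$ with
$$\rk_WF_0\leq 6\delta,\qquad \rk_WF=\rk_WF_0+\deg F_1.$$
\end{Lemma}

\begin{proof}
Choose over $\K$ an \'etale coordinate $z$ and a trivialization of the line bundle near $F$. Let $\phi_{y,e}$ be the functional on $W$
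given by the $e$-th Taylor coefficient at $y$, and write $\phi_{y,e}^+=\phi_{y,e+1}$. Every $\K$-derivation $\partial$ of the field $\K(F)$
generated by the points of $F$ satisfies
\begin{equation}\label{e:der}
\partial\phi_{y,e}=(e+1)\,\partial(z(y))\,\phi_{y,e}^+.
\end{equation}
Choose $\Gamma\subset\supp F$ such that the $dz(x)$, $x\in\Gamma$, form a basis of $\Omega_{\K(F)/\K}$, and let $\partial_x$ be the dual derivations.
Then $\Gamma$ consists of $t$ independent generic points. By Lemma~\ref{L:generic} we have $t\leq\rk_WF$, and the $2t$ functionals
$\phi_{x,0},\phi_{x,1}$, $x\in\Gamma$, are independent.

Let $\Phi$ be the set of the $\phi_{y,e}$ with $e$ smaller than the multiplicity of $y$ in $F$. Complete $\{\phi_{x,0}\}_{x\in\Gamma}$ to a basis of
the span of $\Phi$ by a set $\Psi\subset\Phi$ of size $\delta$. We may assume that $\Psi$ contains every $\phi_{x,1}\in\Phi$ with $x\in\Gamma$.
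For a set $\Theta$ of the remaining elements of $\Phi$, let $\Gamma(\Theta)$ consist of those $x\in\Gamma$ for which $\phi_{x,0}$ occurs in the
expansion of some element of $\Theta$ in this basis. Applying $\partial_x$ to that expansion, we see that $\phi_{x,1}$ lies in the span of
$\Phi\cup\Psi^+\cup\Theta^+$. This span has dimension at most $t+2\delta+|\Theta|$, so
$$|\Gamma(\Theta)|\leq 2\delta+|\Theta|.$$
Take $\Theta$ maximal subject to $|\Gamma(\Theta)|\geq 2|\Theta|$. Then $|\Gamma(\Theta)|\leq 4\delta$, and the expansion of any element of $\Phi$ involves
at most one point of $\Gamma\setminus\Gamma(\Theta)$.

Let $W_1$ be the common kernel of $\Psi$ and of the $\phi_{x,0}$ with $x\in\Gamma(\Theta)$. Let $\K_1$ be the algebraic closure of the field generated by the at most
$5\delta$ points involved. On $W_1$ every element of $\Phi$ is zero or a multiple of a single $\phi_{x,0}$, $x\in\Gamma\setminus\Gamma(\Theta)$.
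If $y\in\supp F$ is not defined over $\K_1$, it follows that $W_1(-y)=W_1(-x)$ for such an $x$, and so $y=x$ by Lemma~\ref{L:generic}.
Moreover $y$ is simple in $F$, by the choice of $\Psi$. Let $F_1$ be the sum of these points $y$ and let $F_0=F-F_1$.
The functionals belonging to $F_0$ are defined over $\K_1$, whereas $W_1(-x)$ is not if $x\in F_1$. So their expansions involve only $\Psi$ and points of
$\Gamma$ defined over $\K_1$. There are at most $5\delta$ such points, and both claims follow.
\end{proof}

\subsection{Singular support}
Fix a prime $\ell>N$ invertible in $\K$. For a constructible complex $\cF$ of $\F_\ell$-sheaves on a smooth variety, let $\sd(\cF,w)$ be the dimension of the fibre
over $w$ of its singular support $SS(\cF)$. We use the following facts from \cite[Thms.~1.3, 1.4, Lemmas~2.1, 2.2, 2.5]{Be} and \cite[Thm.~2.2]{Sai}.

\begin{enumerate}
\item[(S1)] $SS(\cF)$ is the union of the singular supports of the simple perverse constituents of $\cF$. If $\cF$ is not locally constant near $w$, then $\sd(\cF,w)\geq 1$.
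\item[(S2)] Singular support commutes with smooth pull-back and with external products. Push-forward by a closed immersion does not decrease $\sd$.
\item[(S3)] If $\pi$ is proper, each covector in $SS(R\pi_*\cF)$ over a point $o$ pulls back to a covector in $SS(\cF)$ at some point of $\pi^{-1}(o)$.
Hence, if $\pi$ is also smooth,
$$\sd(R\pi_*\cF,o)\leq\dim(\supp\cF\cap\pi^{-1}(o))+\max_{w\in\pi^{-1}(o)}\sd(\cF,w).$$
\end{enumerate}

For a partition $\tau$ of $a\leq N$ let $M_\tau$ be the irreducible representation of $\Sy_a$, with character $\chi_\tau$. It is self-dual, and it defines a local system $\cV_\tau$
on the set of reduced divisors in the symmetric power $C^{(a)}$. The {\it depth} of $\tau$ is $\dep\tau=a-\tau_1$. By Young's rule, for $2s\leq a$,
\begin{equation}\label{e:Young}
M_\tau\text{ contains the sign character of }(\Sy_2)^s\iff \dep\tau\geq s.
\end{equation}

\begin{Lemma}\label{L:lower}
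Let $a\leq 2k$ and $\tau_1\leq k$. If $H_0\in C^{(a)}$ has $\lfloor a/2\rfloor$ points of multiplicity exactly two, then $\sd(\IC(\cV_\tau),H_0)\geq a-k$.
\end{Lemma}

\begin{proof}
Up to shift, $\IC(\cV_\tau)$ is the sheaf of $\Sy_a$-invariants in $M_\tau\otimes\sigma_*\F_\ell$, where $\sigma:C^a\to C^{(a)}$. \'Etale locally at $H_0$ the variety $C^{(a)}$ is a product of copies of
$C^{(2)}$ and at most one copy of $C$. There our sheaf is a direct sum of external products of constant sheaves and sign sheaves, indexed by the characters of
$(\Sy_2)^{\lfloor a/2\rfloor}$ in $M_\tau$. By \eqref{e:Young} some summand has at least $a-k$ sign factors. The sign sheaf vanishes exactly on the diagonal of $C^{(2)}$, so
(S1) and (S2) give the result.
\end{proof}

The upper bound that we need comes from Brylinski's Radon transform \cite{Br}.

\begin{Lemma}\label{L:upper}
Let $T$ be smooth of dimension $t\leq m$. Let $I\subset T\times\Pp$ be the zero locus of a linear map from $V\otimes\cO_T$ to a vector bundle of rank $t$.
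Let $\jmath:T^\circ\to T$ be an open immersion, and let $\cG$, $\cG'$ be complexes on $T^\circ$, $T$. For every linear subspace $\Pi\subset\Pp$ of positive dimension, the restriction of
$\cG'\otimes R\jmath_*(\cG\otimes\F_{\ell,I})$
to $T\times\Pi$ has $\sd\leq 3t$ at every point.
\end{Lemma}

\begin{proof}
Let $p,p^\vee$ be the projections of $\{(w,f,\zeta)\in T\times\Pp\times\Pp^\vee: f\in\zeta\}$ to $T\times\Pp$ and $T\times\Pp^\vee$. Both are smooth and proper. Put
$\Rad=Rp_*p^{\vee*}$. Call a complex {\it small} if it lies in the triangulated category generated by pull-backs from $T$ and by the $\Rad\cH$ with $\dim\supp\cH\leq 2t-1$.
We use the same word over locally closed subsets of $T$, and with $\Pi$ in place of $\Pp$.

Over a stratum of $T$ on which the fibres $I_w$ have constant codimension $c\geq 1$, let $\cH$ be the constant sheaf on $\{(w,\zeta):\zeta\supset I_w\}$. This set has dimension at most $2t-1$.
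The stalk of $\Rad\cH$ is $H^*(\Pp^{c-1})$ on $I$ and $H^*(\Pp^{c-2})$ elsewhere. The powers $0,\dots,c-2$ of the hyperplane class give a map from a constant complex to $\Rad\cH$,
whose cone is a shift of $\F_{\ell,I}$. So $\F_{\ell,I}$ is small over each stratum; for $c=0$ this is trivial.

Smallness is preserved by tensoring with pull-backs from $T$ and by extension by zero along $T$. It is preserved by $R\jmath_*$, by smooth base change.
It is also preserved by restriction to $\Pi$. Indeed, the part of $\cH$ on the hyperplanes containing $\Pi$ contributes a pull-back from $T$. The rest contributes
the Radon transform on $\Pi$ of its direct image with compact supports under $\zeta\mapsto\zeta\cap\Pi$. Thus the complex in the statement is small.

By (S2) and (S3), a covector in $SS(\Rad\cH)$ over $(w,f)$ has its $\Pi$-component conormal to some $\zeta$ with $(w,\zeta)\in\supp\cH$. Such covectors form a set of dimension at most
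$t+(2t-1)+1$. Pull-backs from $T$ have $\sd\leq t$.
\end{proof}

\section{Bounds for character sums}\label{S:bounds}

We keep the notation of Section~\ref{S:linear} and assume that $V$ is birational. Let $U\subset\Pp$ be the set of those $f$ whose divisor is reduced and lies in $C^\circ$.
It is the complement of a hypersurface. Each partition $\lambda$ of $N$ gives a $\Q_\ell$-local system $\cV_\lambda$ on $U$. Put $b_j(\lambda)=\dim H^j(U,\cV_\lambda)$.
If $C$, $C^\circ$ and $V$ are defined over $\F_q$, then the trace formula, Poincar\'e duality and \cite{De2} give
\begin{equation}\label{e:trace}
\Sigma_\lambda(q^s):=\sum_{f\in U(\F_{q^s})}\chi_\lambda(\mathrm{Frob}_f)=\sum_{j=0}^m(-1)^j\sum_{l=1}^{b_j(\lambda)}\alpha_{jl}^s,\qquad |\alpha_{jl}|\leq q^{m-j/2}.
\end{equation}
Our goal is to save a power of $q$ whose exponent is proportional to $\dep\lambda$. Given integers $k,i,r$, consider the following conditions on every generic divisor $D$ of degree at most $2k$.

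\smallskip
\noindent{\bf Assumptions:}
\begin{enumerate}
\item[(A1)] if $D$ is reduced, every subspace of codimension at most $i$ in $V(-D)$ has base divisor of degree at most $\deg D+r$;
\item[(A2)] if $f\in\Pp V(-D)$ has codimension at most $i$, the part of $\dv f-D$ supported at the multiple roots of $f$ and on $C\setminus C^\circ$ has degree at most $r$.
\end{enumerate}

\begin{Th}\label{T:vanish}
Let $0\leq i\leq r$ and $k>15r$. Suppose $V$ is $3k$-birational and satisfies (A1) and (A2). Then $H^j(U,\cV_\lambda)=0$ whenever $j\leq i$ and $\dep\lambda\geq k$.
\end{Th}

\begin{proof}
It suffices to prove this with coefficients in $\F_\ell$. By \eqref{e:Young}, the restriction of $M_\lambda$ to $\Sy_{2k}\times\Sy_{N-2k}$ contains some $M_\mu\otimes M_\nu$ with $\mu_1\leq k$. Put
$$Y=\{(E,f)\in C^{(2k)}\times\Pp: E\leq\dv f\},\qquad \cK=R\jmath_*\big(\cV_\mu(E)\otimes\cV_\nu(\dv f-E)\big),$$
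where $\jmath$ is the inclusion of the preimage of $U$. By Frobenius reciprocity $H^j(U,\cV_\lambda)$ is a summand of $H^j(Y,\cK)$. Suppose that $H^j(Y,\cK)\neq 0$ for some $j\leq i$.

\smallskip
{\it Step 1: prescribing roots.} Put $h=2k-r$. Choose a generic linear subspace $\Pi\subset\Pp$ of dimension $h+i$ and enlarge the ground field so that $\Pi$ is defined over it.
Let $H=x_1+\dots+x_h$ be a generic reduced divisor, and let $Y_H\subset Y$ be given by $E\geq H$ and $f\in\Pi$. We claim that $H^j(Y,\cK)\to H^j(Y_H,\cK)$ is injective.

We use three facts on the perverse $t$-structure \cite[Secs.~4.1, 4.2]{BBD}. Restriction to a subscheme locally cut out by one equation takes ${}^pD^{\geq s}$ to ${}^pD^{\geq s-1}$.
A proper map with fibres of dimension at most $e$ takes it to ${}^pD^{\geq s-e}$. On an affine variety its objects have $H^j_c=0$ for $j<s$.

We have $\cK\in{}^pD^{\geq m}$. Let $Y_s\subset Y$ be given by $E\geq x_1+\dots+x_s$, so that $\cK|_{Y_s}\in{}^pD^{\geq m-s}$. For $s<h$ the set $Y_s\setminus Y_{s+1}$ is proper over the affine variety
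$(C\setminus x_{s+1})^{(2k-s)}$, with fibres $\Pp V(-E)$. Since $\deg E>s+r$, these have dimension at most $m-s-i-1$ by (A1). Hence $H^j_c(Y_s\setminus Y_{s+1},\cK)=0$, and we may restrict to $Y_h$.
Now cut $Y_h$ successively by $m-h-i$ hyperplanes defining $\Pi$. Each removed piece is finite over an affine space, and on it $\cK$ lies in ${}^pD^{\geq i+1}$. The claim follows.

\smallskip
{\it Step 2: the Galois action.} The absolute Galois group of the function field of $C^{(h)}$ acts on $H^j(Y_H,\cK)$, and it fixes the image of $H^j(Y,\cK)$.
Stratify $Y_H$ by the sum $H_1$ of those $x_l$ which are multiple roots of $f$. On a non-empty stratum $\deg H_1\leq i$, because $\Pi$ is generic and $H$ with $i+1$ of its points doubled imposes $h+i+1$ conditions.
The filtration by $\deg H_1$ is Galois invariant, and each graded piece has cohomology induced from that of one stratum.

Since $\ell>h$, the theorems of Clifford and Maschke show that inducing an irreducible representation from the stabilizer of $H_1$ gives a semisimple one. So, for some $H_1$, the trivial representation of the stabilizer is a subquotient of
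$H^j_c$ of the corresponding stratum. Fix this $H_1$ and adjoin its points to the ground field. Then $H_2=H-H_1$ is the generic point of $C^{(a)}$, where $2k-2r\leq a\leq 2k$.

\smallskip
{\it Step 3: separating the simple roots.} From now on $H_2$ varies over all of $C^{(a)}$. Let
$$Y'=\{(H_2,G,f)\in C^{(a)}\times C^{(2k-a)}\times\Pp: H_2+G\leq\dv f\},\qquad R=\dv f-H_2-G.$$
Let $\jmath'$ be the inclusion of the open set where $G+R$ is reduced and lies in $C^\circ$. For a partition $\sigma$ of $2k-a$ put $\cQ_\sigma=R\jmath'_*(\cV_\sigma(G)\otimes\cV_\nu(R))$.
Consider the open set where $H_2$ is reduced, lies in $C^\circ$ and is disjoint from $G+R$. There the map $Y'\to Y$ given by $E=H_2+G$ is \'etale, and it pulls $\cK$ back to a direct sum of complexes
$\cV_\tau(H_2)\otimes\cQ_\sigma$ with $\tau_1\leq\mu_1\leq k$.

Let $Z\subset Y'$ be the locally closed set given by
\begin{equation}\label{e:Z}
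f\in\Pi,\qquad G\geq H_1,\qquad G+R\geq 2H_1,\qquad H_2\cap(G+R)=\emptyset.
\end{equation}
Its generic fibre over $C^{(a)}$ is the stratum from Step 2. Let $\cE_\sigma$ be the direct image with compact supports of $\cQ_\sigma|_Z$ on $C^{(a)}$. For some $\tau$ and $\sigma$, the generic stalk of
$\cV_\tau\otimes\cH^j(\cE_\sigma)$ has a trivial subquotient. The tensor product of $M_\tau$ with an irreducible representation is again semisimple, so $\cV_\tau$ is generically a subquotient of $\cH^j(\cE_\sigma)$.
Thus $\IC(\cV_\tau)$ is a perverse constituent of $\cE_\sigma$.

Let $H_0\in C^{(a)}$ be a generic divisor with $\lfloor a/2\rfloor$ double points, independent of $\Pi$ and $H_1$, and adjoin its points to the ground field. By (S1) and Lemma~\ref{L:lower},
\begin{equation}\label{e:lower}
\sd(\cE_\sigma,H_0)\geq a-k\geq k-2r>13r.
\end{equation}

\smallskip
{\it Step 4: the opposite bound.} The divisor $H_0$ imposes independent conditions on $\Pi$. So over a neighborhood of $H_0$ the variety $\cA=\{(H_2,f): f\in\Pi,\ H_2\leq\dv f\}$ is a projective bundle.
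Let $\cF$ be the direct image with compact supports of $\cQ_\sigma|_Z$ on $\cA$. The divisor $D=H_0+H_1$ is generic of degree $h$ over the original field and is independent of $\Pi$. Over $H_0$ the support of $\cF$ lies in
$\Pi\cap\Pp V(-D)$, which is a generic $i$-plane in $\Pp V(-D)$. In particular, (A2) applies to each of its points. By (S3) it is enough to show that
$\sd(\cF,(H_0,f))\leq 12r$ at every point of the support, as this contradicts \eqref{e:lower}.

Fix such an $f$. Call a point of $\dv f-H_0$ {\it bad} if it is a multiple root of $f$ or lies outside $C^\circ$. The points of $H_1$ are bad. For each of the finitely many points $(H_0,G,f)$ of $Y'$ write
$$H_0=H'+H'',\qquad G=G'+G'',\qquad R=R'+R'',$$
where $H',G',R'$ are the parts supported at bad points. By (A2) we have $\deg(G'+R')\leq r+\deg H_1\leq 2r$. Also $H'$ has at most $r$ distinct points, so $\deg H'\leq 2r$.
Let $T$ be the product of the three symmetric powers containing $H'$, $G'$, $R'$. Then $t=\dim T\leq 4r$.

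The divisors $H''$, $G''$, $R''$ and $H'+G'+R'$ are pairwise disjoint, and addition of divisors is \'etale at tuples with disjoint supports. Hence, at our point, $Y'$ is \'etale locally isomorphic to
$$I=\{(H',G',R',f)\in T\times\Pp: H'+G'+R'\leq\dv f\}.$$
As $G''+R''$ is reduced, lies in $C^\circ$ and avoids $H_1$, the following data are locally pulled back from $T$: the domain of $\jmath'$, the local system on it, and the last three conditions in \eqref{e:Z}.
So the extension by zero of $\cQ_\sigma|_Z$ is \'etale locally one of the complexes of Lemma~\ref{L:upper}.

Push that complex forward to $C^{(\deg H')}\times\Pi$. This map is finite on the support, so by (S3) the result has $\sd\leq 12r$. It is supported on $\{(H',f):H'\leq\dv f\}$, which at our point is \'etale locally isomorphic to $\cA$.
On a strict henselization, a finite direct image is the direct sum of the contributions of the points of the fibre. Therefore, near $(H_0,f)$, the complex $\cF$ is a direct sum of summands of such push-forwards. By (S1) and (S2) we get $\sd(\cF,(H_0,f))\leq 12r$.
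\end{proof}

In the toric setting a subspace of small codimension can have many base points on the boundary, so (A1) may force $r$ to be large. For partitions of small depth we therefore use a sieve, which only sees base points in $C^\circ$.

\begin{Prop}\label{P:sieve}
Let $C$, $C^\circ$, $V$ be defined over $\F_q$, let $\dep\lambda=k\geq 1$, and let $K\geq 1$ be an integer. Suppose $V$ is $3k$-birational and every subspace of codimension $c\leq 3k$ has at most $Kc$ distinct base points in $C^\circ$.
Put $i=\lfloor k/(24K^2)\rfloor$. Then $\Sigma_\lambda(\fq)=O(\fq^{m-i})$ as $\fq=q^s\to\infty$.
\end{Prop}

\begin{proof}
Implied constants may depend on everything except $s$. Let $y=(y_1,\dots,y_k)$ and $\pi_e=\sum_l y_l^e$. For a reduced divisor $A$ over $\F_\fq$ let $\pi_A$ be the product of $\pi_{\deg x}$ over its closed points $x$.
By the Frobenius character formula, with the first variable set to $1$, the value $\chi_\lambda(\mathrm{Frob}_f)$ is a fixed linear functional of the degree $k$ part of
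$\prod_l(1-y_l)\sum_{A\leq\dv f}\pi_A$. Below, $A$ runs over reduced divisors in $C^\circ$, and only those of degree at most $k$ matter.

The indicator function of $U$ is $\sum\mu(Z)\mu(R)$. Here $\mu$ is the M\"obius function and the sum is over reduced $Z\subset C\setminus C^\circ$ and $R\subset C^\circ$ with $Z+2R\leq\dv f$.
Put $r=2Ki$ and keep only the terms with $\rk_VZ\leq i$ and $\deg R\leq r$. By Lemma~\ref{L:multiple} this changes the sum only on a set of codimension greater than $i$, and there by a bounded amount.
There remain $O(\fq^r)$ terms, each with a subspace $W=V(-Z-2R)$ of codimension at most $3r\leq k$. We sum over vectors $f\in W$ rather than over lines. The zero vector contributes $O(\fq^{r+k})$ in total, which is negligible since $m>3k$.
So it suffices to show that the degree $k$ part of
\begin{equation}\label{e:sum}
\prod_l(1-y_l)\sum_A\pi_A\,\fq^{-\rk_WA}
\end{equation}
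is $O(\fq^{-i-r})$, uniformly in $W$.

Let $n(A_0)$ be the number of $\F_\fq$-rational linear relations, with support exactly $A_0$, among the evaluation functionals on $W$. Then $\fq^{\deg A-\rk_WA}=\sum_{A_0\leq A}n(A_0)$, and \eqref{e:sum} equals
$$\sum_{A_0}n(A_0)\,\fq^{-\deg A_0}\,\pi_{A_0}\cdot\Big[\prod_l(1-y_l)\prod_{x\in C^\circ\setminus A_0}\big(1+\pi_{\deg x}\,\fq^{-\deg x}\big)\Big].$$
By Weil's bound $C^\circ\setminus A_0$ has $\fq^e/e+O(\fq^{e/2})$ closed points of degree $e$. Taking logarithms, we see that the degree $e$ part of the bracket is $O(\fq^{-e/2})$.

Let $A_0$ be a divisor of degree $a\leq k$, over any extension, which is the support of a relation. In Lemma~\ref{L:Terr} we must have $F_1=0$, so $\rk_WA_0\leq 6\delta$. The points of $A_0$ are base points of $W(-A_0)$,
whence $a\leq K(3r+6\delta)$. Thus such divisors of rank $\rho$ form a constructible set of dimension at most $\rho+r/2-a/(6K)$. These sets vary in a bounded family with $W$, and $n(A_0)\leq\fq^{a-\rho}$.
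Hence the terms with $\deg A_0=a$ contribute
$$O\big(\fq^{r/2-a/(6K)-(k-a)/2}\big)=O\big(\fq^{r/2-k/(6K)}\big).$$
This is $O(\fq^{-i-r})$ because $k/(6K)\geq 4Ki\geq i+3r/2$.
\end{proof}

The unspecified constants do no harm, thanks to the following bound.

\begin{Lemma}\label{L:Betti}
If $|C\setminus C^\circ|\leq N^3$ and $\dep\lambda=k\geq 1$, then $b_j(\lambda)\leq N^{O(k+j)}$ with an absolute implied constant.
\end{Lemma}

\begin{proof}
Let $\Pi\subset\Pp$ be a general linear subspace of dimension $j$. By the hyperplane argument of Step 1 and generic base change \cite{De1}, $H^j(U,\cV_\lambda)$ injects into $H^j(U\cap\Pi,\cV_\lambda)$.
Since $M_\lambda$ occurs in the $k$-th tensor power of the permutation representation, it suffices to bound the sum of the compactly supported Betti numbers of the smooth variety
$$\{(f,x_1,\dots,x_k)\in(U\cap\Pi)\times C^k: f(x_1)=\dots=f(x_k)=0\}.$$
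For general $s_0,s_1,s_2\in V$ the functions $u=s_1/s_0$ and $v=s_2/s_0$ give a plane model $\Phi(u,v)=0$ of degree $N$, monic in $v$. Outside at most $N^2$ points, $C$ is isomorphic to $\{\Phi=0,\ \Phi_v\neq 0\}$.
For $f\in V$ the function $f/s_0$ is integral over $\K[u]$, and Lagrange interpolation in $v$ writes $\Phi_v\,f/s_0$ as a polynomial in $u,v$ of degree at most $N$.
By Riemann--Hurwitz for a general pencil, $\Pp\setminus U$ has degree at most $N^2+N^3$.

Stratify by the affine cells of $\Pi$, and by recording for each $x_l$ which exceptional point it is, if any. We get at most $(j+1)(N^2+1)^k$ affine varieties. Each is given by at most $3k+1$ equations of degree $N^{O(1)}$ in at most $j+3k+1$ variables.
By \cite{Ka}, a variety given by $e$ equations of degree at most $d$ in $s$ variables has sum of compactly supported Betti numbers at most $6\cdot 2^e(ed+3)^{s+1}$.
\end{proof}

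\begin{Prop}\label{P:uniform}
Let $C$, $C^\circ$, $V$ be defined over $\F_q$ with $|C\setminus C^\circ|\leq N^3$, and let $0<\theta\leq 1$. Suppose that for all $\lambda\neq(N)$ we have $\Sigma_\lambda(q^s)=O(q^{s(m-w)})$ as $s\to\infty$, where $w=\max(1/2,\theta\dep\lambda)$.
Then there is $\kappa=O(1/\theta)$ such that, if $q\geq N^\kappa$, the proportion of $f\in V$ which lie over $U$ and have Frobenius class $\fc$ is given by \eqref{e:main}.
\end{Prop}

\begin{proof}
By hypothesis, the eigenvalues in \eqref{e:trace} of modulus greater than $q^{m-w}$ cancel identically. Hence for $\dep\lambda=k\geq 1$
$$q^{-m}|\Sigma_\lambda(q)|\leq\sum_j N^{O(k+j)}q^{-e(k,j)},\qquad e(k,j)=\max(1/2,\ \theta k,\ j/2).$$
The indicator function of $\fc$ is $\frac{|\fc|}{N!}\sum_\lambda\chi_\lambda(\fc)\chi_\lambda$. The trivial character gives the main term with relative error $O(N^3/q)$. The representations of depth $k$ have total dimension at most $N^k$,
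and $k+j\leq 3e(k,j)/\theta$. So each of the at most $N(N+1)$ pairs $(k,j)$ contributes at most $(N^{O(1/\theta)}/q)^{e(k,j)}$ to the relative error. Since $e(k,j)\geq 1/2$, the result follows.
\end{proof}

Here is our first application.

\begin{Th}\label{T:curves}
Let $\overline C\subset\Pp^m$ be a geometrically integral non-degenerate curve of degree $N\geq 2$, over a field of characteristic zero or greater than $N$. Let $K$ be an integer such that, for $1\leq c\leq m$, the projection from any $(c-1)$-plane over the algebraic closure has image
of degree at least $N-Kc$ (a point has degree $0$). Let $U$ be the variety of hyperplanes meeting $\overline C$ in $N$ distinct points.
\begin{enumerate}
\item $H^j(U,\cV_\lambda)=0$ for $j<\dep\lambda/(6000K^2)$.
\item If the field is $\F_q$ and $q\geq N^\kappa$, where $\kappa$ is a suitable absolute constant times $K^2$, then a random linear form cuts out a section with Frobenius class $\fc$ with probability \eqref{e:main}.
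\end{enumerate}
\end{Th}

\begin{proof}
Let $C$ be the normalization and $C^\circ$ the smooth locus, so $|C\setminus C^\circ|\leq N^2$. The hypothesis is constructible and persists over extensions. A subspace of codimension $c$ has base divisor of degree at most $Kc$, and it is birational if $c<N/(2K)$.
The curve is reflexive, so its monodromy group is $\Sy_N$ (see \cite{BH} and \cite[Thm.~2, Sec.~2]{En}). This settles $j=0$, and hence (1) when $N<13K$.

Otherwise let $k=\min(\dep\lambda,\lfloor N/(13K)\rfloor)\geq\dep\lambda/(26K)$, and let $i$ be the largest integer with $210Ki<k$. We check (A1) and (A2) with $r=14Ki$.
Let $D$ be generic and reduced, of degree at most $2k$, and let $F\geq D$ have rank at most $\deg D+i$. Lemma~\ref{L:Terr} applies with $\delta\leq i$ and gives
\begin{equation}\label{e:seven}
\deg F\leq 6Ki+\rk_VF\leq\deg D+7Ki.
\end{equation}
This implies (A1).

Now let $D=D_1+2D_2$ and $f$ be as in (A2), and let $\K_1$ be the algebraic closure of $\K(D_1)$. Then $f$ has transcendence degree at least $m-\deg(D_1+D_2)-i$ over $\K_1$.
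Let $F$ be obtained from $\dv f$ by lowering by one the multiplicity of each root not defined over $\K_1$. The roots are separable over $\K_1(f)$, by the assumption on the characteristic. So by \eqref{e:der} all derivatives of $f$ over $\K_1$ vanish on $F$.
Hence $\rk_VF\leq\deg(D_1+D_2)+i$, and \eqref{e:seven} gives $\deg(F-D_1-D_2)\leq 7Ki$. The divisor in (A2) is at most $2(F-D_1-D_2)$.

Theorem~\ref{T:vanish} now gives (1). Part (2) follows from \eqref{e:trace} and Proposition~\ref{P:uniform}.
\end{proof}

\section{Counting toric complete intersections}\label{S:toric}

In this section the characteristic is arbitrary and the polytopes are $\beta$-comparable of size $b$. Constants may depend on $n$ and $\beta$, and $b$ is taken large in terms of the other constants.
Since $N\geq n!\operatorname{vol}B$, we have $|P_\Z|=O(N)$, and $N$ is large with $b$.

Fix a good tuple $(f_1,\dots,f_{n-1})$. Let $C$ be the normalization of its curve, $C^\circ$ the set of smooth points in the torus, and $V=\cL(P_n)|_C$. Then $V$ has degree $N$ and embeds $C^\circ$. The system has $N$ simple solutions in the torus exactly when
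$f_n|_C$ lies over $U$. At most $2nN$ points of $C$ lie over the boundary and at most $N^2$ over singular points in the torus.

We also use $V_1=\cL(\frac12P_n)|_C$, viewed as a base-point-free linear system. For a non-zero space $W$ of rational functions on $C$ put $\deg W=-\sum_y\min_{f\in W}\operatorname{ord}_yf$. This is monotone in $W$ and additive under products. For $W\subset V$ it equals $N-\deg\Bs W$.

\begin{Lemma}\label{L:toric}
Put $K(\epsilon)=\lceil 3n\beta/\epsilon\rceil^n$ and $K_1=K(1)$.
\begin{enumerate}
\item For $1/b\leq\epsilon\leq 1$ we have $\dim\cL(\epsilon B)|_C\geq N/K(\epsilon)$. A non-zero subspace of codimension $c$ in $V$ has at most $K_1c$ distinct base points in $C^\circ$.
\item There is $\eta>0$ such that $V$ and $V_1$ are $\gamma$-birational for $\gamma=\lfloor\eta N\rfloor$. If $W$ has codimension $c$ in either of them and $D$ is generic of degree at most $\gamma-c$, then $\Bs W(-D)=\Bs W+D$.
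\item For $0<\epsilon<1/4$ there is $\eta'>0$ with the following property for $b\geq 1/\epsilon$. If $D$ is generic of degree at most $\gamma$, every subspace of codimension at most $\eta'N$ in $V(-D)$ has base divisor of degree at most $\deg D+4\epsilon N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $f_n|_C\neq 0$, the system cuts out a finite scheme in $X$. The variety $X$ is Cohen--Macaulay, and its globally generated line bundles have no higher cohomology \cite{Da}. So the Koszul complex twisted by $\sum D_i$ shows that this scheme imposes independent conditions on $\cL(P)$
(compare \cite[Prop.~4.2]{So}). The set $P_\Z$ is covered by $K(\epsilon)$ lattice translates of $(\epsilon B)_\Z$. Hence any $s$ zeros of $f_n$ in $C^\circ$ impose at least $s/K(\epsilon)$ conditions on $\cL(\epsilon B)$.
Both claims follow, since a general $f_n$ has $N$ distinct zeros in $C^\circ$ and $B\subset P_n$.

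(2) We have $\frac14B+2\Delta\subset\frac12P_n$. Choose $\eta$ with $\binom{n+2}{2}\eta<1/K(\frac14)$. By (1) and a count of linear conditions, any $W$ of codimension at most $\gamma$ contains $g\,\cL(2\Delta)|_C$ for some non-zero $g\in\cL(\frac14B)|_C$. So $W$ is birational.

By Lemma~\ref{L:generic} and induction it remains to treat $D=2x$. Quadrics separate subschemes of length three. So a new base point $y$ of $W(-2x)$, possibly $y=x$, is a zero of $g$ or lies outside $C^\circ$. In either case it is defined over the field of definition of $W$.
Then $W'=W(-\Bs W-y)$ is birational and $\rk_{W'}(2x)=1$, contradicting Lemma~\ref{L:generic}.

(3) Let $E$ be the set of points of the lattice $\prod_j\lfloor\epsilon b_j\rfloor\Z$ in $(\frac12-\epsilon)P_n$. Its size is bounded in terms of $n,\beta,\epsilon$. We have $E+\epsilon B\subset\frac12P_n$, and the convex hull of $E$ contains $(\frac12-2\epsilon)P_n$. Therefore
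$$\deg V_1\geq\deg\cL(E)|_C\geq(\tfrac12-2\epsilon)N.$$
By (2) there is a pencil $W_1\subset V_1(-D)$ with $\deg W_1=\deg V_1-\deg D$. Choose $\eta'$ with $2|E|\eta'<1/K(\epsilon)$. A subspace $W\subset V(-D)$ of codimension at most $\eta'N$ contains $g\cdot W_1\cdot\cL(E)|_C$ for some non-zero $g\in\cL(\epsilon B)|_C$.
So $\deg W\geq(1-4\epsilon)N-\deg D$.
\end{proof}

\begin{Prop}\label{P:toric}
For every $e\geq 0$ there is $\kappa$ such that the following holds when $b$ is large, the tuple is defined over $\F_q$, and $q\geq N^\kappa$. The Frobenius classes of the elements of $V$ are distributed according to \eqref{e:main}.
In any $\F_q$-subspace $W\subset V$ of codimension at most $e$, the proportion of elements giving a split system is at most $2N^{K_1e}/N!$.
\end{Prop}

\begin{proof}
We may assume that $\Bs W$ is reduced and lies in $C^\circ$, for otherwise no element of $W$ is split. Removing it gives a base-point-free system of degree at least $N-K_1e$, which we still call $W$. Both claims follow once we verify the hypothesis of Proposition~\ref{P:uniform} for $W$ with a constant $\theta$.

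Let $D$ be a generic divisor. Apply Lemma~\ref{L:multiple} to $W(-D)$ and the finite set $\supp D\cup(C\setminus C^\circ)$. It shows that (A1) and (A2) both hold provided that every subspace of codimension at most $2i$ in $W(-D)$ has base divisor of degree at most $\deg D+r$.

By Lemma~\ref{L:toric}(2) this is so for $(k,i,r)=(1,0,0)$. Theorem~\ref{T:vanish} gives $b_0(\lambda)=0$ for all $\lambda\neq(N)$, and \eqref{e:trace} gives a saving of $1/2$ in the exponent.

Next take $k=\lfloor\gamma/4\rfloor$, $r=\lfloor k/16\rfloor$ and $\epsilon=\eta/300$, so that $4\epsilon N\leq r$. Take $i=\min(r,\lfloor\eta'N/3\rfloor)$. For large $N$ we have $3k+e\leq\gamma$ and $2i+e\leq\eta'N$, so Lemma~\ref{L:toric}(3) applies.
For $\dep\lambda\geq k$, Theorem~\ref{T:vanish} gives a saving of $(i+1)/2$, which is at least a constant times $N$.

Finally, for $\dep\lambda<k$, Proposition~\ref{P:sieve} applies with $K=K_1(e+1)$ by Lemma~\ref{L:toric}(1). Together with the first case it gives a saving of at least $\dep\lambda/(48K^2)$.
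\end{proof}

\begin{Th}\label{T:main}
For every $n\geq 2$ and $\beta\geq 1$ there are constants $b$ and $\kappa$ with the following property. Let $P_1,\dots,P_n$ be $\beta$-comparable of size $b$, with mixed volume $N$, and let $q\geq N^\kappa$ be any prime power.
\begin{enumerate}
\item For every good tuple $(f_1,\dots,f_{n-1})$ over $\F_q$ and every conjugacy class $\fc\subset\Sy_N$, the proportion of $f_n\in\cL(P_n)$ for which the system has Frobenius class $\fc$ is
$$\frac{|\fc|}{N!}\,(1+\xi),\qquad|\xi|\leq(N^\kappa/q)^{1/2}.$$
\item A proportion at least $1-N^\kappa/q$ of all tuples $(f_1,\dots,f_{n-1})$ over $\F_q$ are good and have Newton polytopes $P_1,\dots,P_{n-1}$.
\end{enumerate}
\end{Th}

\begin{proof}
Part (1) is Proposition~\ref{P:toric}. For (2) consider the sparse resultant $\Res(f_1,\dots,f_{n-1},u,v)$ with $u,v\in\cL(P)$, see \cite{DS}. Its degree is $O(N)$. Fix the $f_i$ and view it as a form in $u,v$. It vanishes identically if their zero scheme has dimension at least two.
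Otherwise it is the Chow form of the push-forward of their intersection cycle under the finite morphism given by $\cL(P)$. If this form is absolutely irreducible, the zero scheme is a geometrically irreducible and generically reduced curve. Being Cohen--Macaulay, it is then geometrically integral.

Each of the systems $\cL(P_i)$ and $\cL(P)$ is base-point-free on $X$ and embeds the torus. So by Bertini's theorem the generic tuple is good and its form is absolutely irreducible. By \cite[Thm.~7]{Kal}, in every characteristic, the absolutely irreducible polynomials of degree $d$
are the complement of a set defined by equations of degree at most $12d^6$ in the coefficients. Hence some non-zero polynomial of degree $N^{O(1)}$ in the coefficients of the $f_i$ vanishes whenever the form is not absolutely irreducible.

Multiply it by the vertex coefficients of the $f_i$, and by a non-zero coefficient of $\Res(f_1,\dots,f_{n-1},1,v)$ as a form in $v$. The last factor vanishes if the curve lies in the boundary, since $0\in P^\circ$. The Schwartz--Zippel bound now gives (2).
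\end{proof}

\begin{Rem}
The range cannot be improved except for the exponent. There are only $q^{O(N)}$ systems, so a non-zero proportion of order $1/N!$ requires $q\geq N^{c}$ for some $c>0$. Even the existence of a split system requires $(q-1)^n\geq N$.
\end{Rem}

In the classical situation the restriction to good tuples can be removed. We detect components by counting points, as in \cite{PS}.

\begin{Cor}\label{C:all}
Suppose in addition that the $P_i$ have the same normal fan and $P_n\subset P_i$ for all $i$. Then, after increasing $\kappa$, the proportion of split systems among all systems is $(1+\xi)/N!$ with $|\xi|\leq(N^\kappa/q)^{1/2}$.
\end{Cor}

\begin{proof}
The group $\F_q^{n-1}$ acts on split systems by $f_i\mapsto f_i+a_if_n$, $i<n$, and preserves the solution set $S$. The $D_i$ are ample, so by the refined B\'ezout theorem a split system has no further solutions in $X$.
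Hence the zero scheme $C_a$ of the first $n-1$ equations is a curve, and each of its geometric components passes through a point of $S$. That point is rational and smooth on $C_a$. So $C_a$ is reduced, and its components meet the torus and are defined over $\F_q$.

By Weil's bound, $C_a\setminus S$ has at least $q-N^3\sqrt q$ rational points in the torus, and at least twice as many if the tuple is not good. These sets are disjoint for different $a$, and the torus has fewer than $q^n$ rational points.
So in each orbit the proportion of tuples which are not good is at most $2N^3/\sqrt q$. Now apply Theorem~\ref{T:main}.
\end{proof}

We can now describe the codes given by a typical split system.

\begin{Th}\label{T:codes}
Fix $n$, $\beta$, a lattice polytope $Q$ and $\epsilon>0$, and let $\eta=\eta(n,\beta)$ be as in Lemma~\ref{L:toric}. There are $b$ and $\kappa$ with the following property. Let the polytopes be $\beta$-comparable of size $b$, let $q>N^\kappa$, and fix a good tuple over $\F_q$.
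Then some $f_n\in\cL(P_n)$ gives a split system, and a proportion at least $1-N^\kappa/q$ of such $f_n$ satisfy:
\begin{enumerate}
\item the Newton polytope of $f_n$ is $P_n$;
\item the solution set $S$ is in $Q$-generic position;
\item $d(\cC_A)\geq(1-\epsilon)N-\dim\cC_A$ for every $A\subset P^\circ$ with $1\leq|A_\Z|\leq\eta N/8$.
\end{enumerate}
\end{Th}

\begin{proof}
By Theorem~\ref{T:main} it suffices to show that each property fails for a set of split $f_n$ of density at most $N^{O(1)}/(qN!)$ in $\cL(P_n)$.

(1) Each of the $O(N)$ vertex coefficients vanishes on a hyperplane of $\cL(P_n)$, whose image in $V$ has codimension at most one. Apply Proposition~\ref{P:toric}.

(2) Put $e=|Q_\Z|$. For large $b$ the box $B$ contains $Q$ and $e\Delta$, so any $e$ points of $C^\circ$ impose independent conditions on $V$. No non-zero $g\in\cL(Q)$ vanishes on $C$. Otherwise its multiples would give $\dim\cL(B)|_C=O(N/b)$, contradicting Lemma~\ref{L:toric}(1).
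So each such $g$ has at most $N$ zeros on $C^\circ$. Hence at most $2q^{e-1}N^e$ sets of $e$ rational points of $C^\circ$ impose dependent conditions on $\cL(Q)$. By Proposition~\ref{P:toric}, the split $f_n$ vanishing on a given one have density at most $2q^{-e}N^{K_1e}/N!$.

(3) We may assume $\epsilon\leq\eta/8$. Let $k=\dim\cL(A)|_C$ and $r=k+\lceil\epsilon N\rceil\leq\gamma/2$. Consider the variety of tuples $(f,x_1,\dots,x_r)$, where $f\in V$ and the $x_l\in C^\circ$ are distinct common zeros of $f$ and of some non-zero element of $\cL(A)|_C$.
The divisor $F=\sum x_l$ has transcendence degree $t<k$. Lemmas~\ref{L:Terr} and \ref{L:toric}(1) give $r\leq 6K_1\delta+t+\delta$, where $\delta=\rk_VF-t$. So the variety has dimension at most $m+1-\epsilon N/(7K_1)$.

It is open in a set defined by equations of degree $N^{O(1)}$ in $O(N)$ variables. By B\'ezout's inequality it has at most $N^{O(N)}q^{m+1-\epsilon N/(7K_1)}$ rational points. There are $2^{O(N)}$ choices of $A_\Z$, so for large $\kappa$ the $f$ which occur have density at most $1/(qN!)$.
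For the other split $f$, every non-zero element of $\cL(A)|_C$ has fewer than $r$ zeros on $S$. Then $\dim\cC_A=k$ and $d(\cC_A)\geq N-r+1$.
\end{proof}

\section{Examples}\label{S:ex}

We begin with the setting of \cite{GLS, BF}.

\begin{Ex}
Let $P_i=d_i\Delta$, where $d_n$ is the smallest degree and the ratios $d_i/d_n$ are bounded. For large $d_n$, Corollary~\ref{C:all} applies with $N=d_1\cdots d_n$. A set of $N$ points of $\Pp^n(\F_q)$ is moved into the torus by all but a proportion $O(N/q)$ of the linear changes of coordinates.
Hence $n$ random hypersurfaces of degrees $d_1,\dots,d_n$ meet transversally in $N$ rational points with probability $(1+o(1))/N!$ when $q/N^\kappa\to\infty$. For instance, two plane curves of large degree $d$ meet in $d^2$ rational points with probability asymptotic to $1/(d^2)!$ once $q$ exceeds an absolute power of $d$.
\end{Ex}

\begin{Ex}
Let $P_1,\dots,P_n$ and $Q$ be any $n$-dimensional lattice polytopes, such as the polygons in \cite[Sec.~5]{So}. Their normal fans need not be related. The dilates $dP_i$ are $\beta$-comparable for a fixed $\beta$, and their size tends to infinity with $d$.
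By Theorems~\ref{T:main} and \ref{T:codes} there is $\kappa$ such that, for all large $d$, every field with more than $d^\kappa$ elements carries a system with Newton polytopes $dP_i$ satisfying assumptions (1)--(4) of \cite{So}. This includes fields of characteristic two.
\end{Ex}

The next example has no toric structure.

\begin{Ex}
Let $C$ be a smooth curve of genus $g\geq 3$ over $\F_p$ with no involution over $\overline\F_p$, embedded canonically, and let $p>2g-2$. By Clifford's theorem, a subspace of codimension $c$ has base divisor of degree at most $2c$.
If the subspace is not birational, its map is constant or has degree at least three. Then $g-1-c\leq(2g-2)/3$, that is, $2g-2\leq 6c$. So Theorem~\ref{T:curves} applies with $K=6$. Once $p$ exceeds an absolute power of $g$, the number of canonical divisors consisting of distinct rational points is
$$(1+o(1))\,\frac{p^{g-1}}{(2g-2)!}.$$
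In particular, the code obtained by evaluating regular differentials on $C(\F_p)$ has minimum distance exactly $|C(\F_p)|-(2g-2)$.
\end{Ex}

\begin{Ex}
Some condition on projections is needed in Theorem~\ref{T:curves}, even when $N/m$ is bounded. Let $N$ be even, let $q\geq N^2$ be odd, and let $V$ be spanned by $x$ and $1,x^2,x^4,\dots,x^N$.
The even polynomials alone give $(q-1)\binom{(q-1)/2}{N/2}$ split elements. This exceeds $|V|/N!$ by a factor of order $1\cdot3\cdots(N-1)/q$, which is unbounded when $q$ is polynomial in $N$. Here the projection from one point halves the degree.
\end{Ex}

\section{Conclusion and further work}

For large comparable polytopes we have shown that split systems exist over all fields of size at least a fixed power of $N$, and that on every integral curve they occur with the frequency predicted by the symmetric group.

Several questions remain. We have not tried to optimize $\kappa$. For two plane curves of degree $d$, a parameter count suggests that the true threshold has order $d^2$. Outside the setting of Corollary~\ref{C:all} we have not bounded the contribution of reducible curves,
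so for the proportion of split systems among all systems we obtain only the lower bound $(1-o(1))/N!$. Thin polytopes, and polytopes of very different shapes, are not covered by Theorem~\ref{T:main}.

Finally, the proof is not constructive, and random sampling of $f_n$ needs about $N!$ trials. It would be useful to find split systems in generic position over fields of polynomial size in polynomial time.

\end{document}
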